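\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\LC{\mathcal{L}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\1{\mathbf{1}}
\def\ep{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\De}{\Delta}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the chronological Feynman-Kac formula for generalized fractional evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kolokoltsov's path integral formula for the problem $D^{(\nu)}_{a+*}\mu(x)=A(x)\mu(x)+g(x)$, $\mu(a)=Y$, where $D^{(\nu)}_{a+*}$ is a generalized Caputo derivative and $A(x)$ are non-commuting generators in a Banach space. The proof rests on one inequality, which compares the chronological exponentials along two monotone paths. It needs no perturbation series, no differentiation in $x$ and no weak convergence of processes. The hypotheses become weaker: two Banach spaces replace three, uniform continuity of $A$ replaces differentiability, and for infinite $\nu$ the semigroups need not be contractions. An example shows that a supplementary assertion of the original theorem, about the smaller Banach space, requires one more hypothesis.
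\end{abstract}

\section{Introduction}

Let $A_\tau$ be a family of generators of strongly continuous semigroups in a Banach space $B$. Its backward chronological exponential over $[s,t]$ is the strong limit, when it exists,
\begin{equation}
\label{chron}
T\exp\Big\{\int_s^t A_\tau\,d\tau\Big\}
=\lim_{|\De|\to0}e^{(t_1-t_0)A_{t_0}}\cdots e^{(t_n-t_{n-1})A_{t_{n-1}}},
\end{equation}
taken over the partitions $\De=\{s=t_0<\dots<t_n=t\}$ with mesh $|\De|$.

Such exponentials appear in fractional calculus in the following way. Fix a measure $\nu\ne0$ on $(0,\infty)$ with $\int\min(1,y)\,\nu(dy)<\infty$, and put
\[
L'_\nu f(x)=\int_0^\infty (f(x-y)-f(x))\,\nu(dy).
\]
The generalized Caputo derivative \cite{Ko15} of a function $f$ on $[a,\infty)$ is $D^{(\nu)}_{a+*}f=-L'_\nu f$, with $f$ continued to the left of $a$ by the constant $f(a)$. The usual Caputo derivative of order $\beta\in(0,1)$ corresponds to $\nu(dy)=y^{-1-\beta}dy/|\Gamma(-\beta)|$. The main result of Kolokoltsov's paper \cite{Ko17} (formula (10), established in Theorems 8.1--8.3 and Corollary 3 there) says that the problem
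\begin{equation}
\label{problem}
D^{(\nu)}_{a+*}\mu(x)=A(x)\mu(x)+g(x),\quad x>a,\qquad \mu(a)=Y,
\end{equation}
has the unique solution
\begin{equation}
\label{FK}
\mu(x)=Y+\E\int_0^{\si_a}T\exp\Big\{\int_0^sA(Z_x(\tau))\,d\tau\Big\}
\big[A(Z_x(s))Y+g(Z_x(s))\big]\,ds.
\end{equation}
Here $Z_x$ is the decreasing L\'evy process with generator $L'_\nu$ and starting point $x$, and $\si_a=\inf\{t:Z_x(t)\le a\}$.

The proof in \cite{Ko17} uses three Banach spaces $\tilde D\subset D\subset B$ and has four stages. First, the semigroup $f(x)\mapsto e^{tA(x)}f(x)$ is studied in spaces of functions differentiable in $x$. Next, finite $\nu$ are treated by a perturbation series. Then bounds for the $x$-derivatives, uniform in $\nu$, are used to remove a truncation of the small jumps. Finally, the limit is identified with a path integral by means of the weak convergence of Feller processes and a convergence theorem for propagators from \cite{Ko11}. We are not aware of another proof.

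Our objective is to obtain the result without these stages. We construct the exponential \eqref{chron} along every monotone path, together with an estimate of its dependence on the path. Then we compare the path $Z_x$ with three others: its translate, the same path with the small jumps erased, and the constant path $x$. The first comparison gives continuity in $x$, the second gives the convergence of the truncations, and the third gives strong continuity and the generator. Formula \eqref{FK} follows by integration in time.

One qualification is needed. Theorem 8.1 of \cite{Ko17} also asserts that the resulting semigroup acts on $D$-valued functions. This is not used for \eqref{FK}, and we show that it is false under the hypotheses stated there. With the missing hypothesis supplied, it is a special case of our theorem (Corollary \ref{corD}).

The ideas we use have a long history. The construction in Proposition \ref{propU}(i), and the stability condition behind it, are Kato's \cite{Kato} (see also \cite[Chapter 5]{Pazy}); we reproduce the small part of his argument that is needed. Averaging a propagator along a Markov path is the method of random evolutions of Griego and Hersh \cite{GH} and Pinsky \cite{Pinsky}. Operator-valued Feynman-Kac formulae for general Markov processes were obtained by Grady \cite{Grady} and Hagood \cite{Hagood}. The paper \cite{Hagood} is closest to ours in method: it builds a multiplicative functional for non-commuting generators from the theory of evolution equations and then takes its expectation. Our contribution is to show that in the setting of \cite{Ko17} this approach reduces to a single estimate and delivers the approximation and boundary statements as well. For probabilistic representations with $A$ independent of time see \cite{Chen}, \cite{BBB}, and for a survey see \cite{Ko19}. No result of these papers is assumed below; we use only textbook facts about semigroups \cite{Pazy} and subordinators \cite{Sato}.

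Sections \ref{secsub} and \ref{secpath} prepare the probabilistic and the deterministic tools. The Feynman-Kac semigroup is treated in Section \ref{secsemi}, and the proof of \eqref{FK} is completed in Section \ref{secbound}. Section \ref{secex} contains examples, among them the counterexample just mentioned.

\section{Preliminaries: subordinators}
\label{secsub}

We write $C_\infty(\R,B)$ for the continuous $B$-valued functions vanishing at infinity, with the supremum norm. Vector integrals are Bochner integrals, and measurable means strongly Borel measurable.

Take a Poisson point process on $(0,\infty)^2$ with intensity $ds\,\nu(dy)$. Let $S_t$ be the sum of the $y$ over its points $(s,y)$ with $s\le t$, and let $S^\ep_t$ be the same sum restricted to $y\ge\ep$. These are the subordinators with L\'evy measures $\nu$ and $\nu_\ep=\1_{y\ge\ep}\nu$. Set $Z_x(t)=x-S_t$ and $Z^\ep_x(t)=x-S^\ep_t$. Almost surely,
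\begin{equation}
\label{couple}
\lim_{t\to0}S_t=0,\qquad
\sup_{s\le t}|S_s-S^\ep_s|=S_t-S_t^\ep\to0\quad(\ep\to0).
\end{equation}
Since $\E e^{-kS^\ep_t}=e^{-t\phi_\ep(k)}$ with $\phi_\ep(k)=\int(1-e^{-ky})\,\nu_\ep(dy)$, Markov's inequality gives
\begin{equation}
\label{tail}
\P(S_t\le r)\le\P(S_t^\ep\le r)\le e^{kr-t\phi_\ep(k)},\qquad k>0.
\end{equation}
As $k\uparrow\infty$ and $\ep\downarrow0$, the numbers $\phi_\ep(k)$ increase to the total mass $\|\nu\|\in(0,\infty]$.

\begin{prop}
\label{propS}
If $f\in C_\infty(\R,B)$ is Lipschitz, then $L'_\nu f\in C_\infty(\R,B)$ and
\[
\E f(Z_x(t))=f(x)+tL'_\nu f(x)+o(t),\qquad t\to0,
\]
uniformly in $x$.
\end{prop}

\begin{proof}
The operator $L'_{\nu_\ep}$ is bounded in $C_\infty(\R,B)$, and conditioning on the number of jumps gives $\E f(Z^\ep_x(t))=\exp\{tL'_{\nu_\ep}\}f(x)$. Hence
\[
\E f(Z^\ep_x(t))-f(x)=\int_0^t\E\,(L'_{\nu_\ep}f)(Z_x^\ep(s))\,ds.
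\]
Now $\|L'_\nu f-L'_{\nu_\ep}f\|\le \mathrm{Lip}(f)\int_{(0,\ep)}y\,\nu(dy)\to0$. So $L'_\nu f\in C_\infty(\R,B)$, and by \eqref{couple} the identity holds without $\ep$. The claim follows because $L'_\nu f$ is bounded and uniformly continuous.
\end{proof}

\section{Preliminaries: chronological exponentials along monotone paths}
\label{secpath}

Let $D$ be a Banach space densely embedded in $B$, with $\|\cdot\|_D\ge\|\cdot\|_B$. The following two conditions are in force until the end of Section \ref{secbound}.

\medskip
(A1) The mapping $A:\R\to\LC(D,B)$ is bounded and uniformly continuous in the operator norm. We put $\omega(r)=\sup_{|x-y|\le r}\|A(x)-A(y)\|_{D\to B}$.

\medskip
(A2) Each $A(x)$ is the restriction to $D$ of the generator of a strongly continuous semigroup $e^{tA(x)}$ in $B$ that preserves $D$. There are constants $M\ge1$, $m_B$, $m_D$ such that every product $\Pi=e^{t_1A(x_1)}\cdots e^{t_nA(x_n)}$ with $x_1\ge\dots\ge x_n$ satisfies
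\[
\|\Pi\|_{B\to B}\le Me^{m_B(t_1+\dots+t_n)},\qquad
\|\Pi\|_{D\to D}\le Me^{m_D(t_1+\dots+t_n)}.
\]

The hypotheses of \cite[Theorem 8.1]{Ko17} include the boundedness of $A(x)$ and $A'(x)$ in $\LC(D,B)$ and the bounds $e^{m_Bt}$, $e^{m_Dt}$ for $e^{tA(x)}$ in $B$ and $D$. They therefore imply (A1) and (A2) with $M=1$.

By a \emph{path} we mean a non-increasing right-continuous function $z:[0,\infty)\to\R$. Fix an arbitrary time horizon $K$ and put $C=M^2\exp\{K\max(m_B,m_D,0)\}$.

\begin{prop}
\label{propU}
(i) For every path $z$ the exponentials $U_z^{s,t}=T\exp\{\int_s^tA(z(\tau))\,d\tau\}$ exist. They satisfy $\|U_z^{s,t}\|_{B\to B}\le Me^{m_B(t-s)}$ and $U_z^{r,s}U_z^{s,t}=U_z^{r,t}$ for $r\le s\le t$. For any two paths $z,w$ and $s\le t\le K$,
\begin{equation}
\label{key}
\|U_z^{s,t}-U_w^{s,t}\|_{D\to B}\le C\int_s^t\|A(z(\tau))-A(w(\tau))\|_{D\to B}\,d\tau.
\end{equation}

(ii) Let $f\in C_\infty(\R,B)$ and $F_t(z)=U_z^{0,t}f(z(t))$. There is a bounded non-decreasing function $\eta$ with $\eta(0+)=0$ such that, for all paths $z,w$ and all $t\le K$,
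\begin{equation}
\label{modulus}
\|F_t(z)-F_t(w)\|_B\le\eta\Big(\sup_{\tau\le t}|z(\tau)-w(\tau)|\Big).
\end{equation}
\end{prop}

\begin{proof}
(i) For a path taking finitely many values on $[s,t]$, define $U_z^{s,t}$ as the ordered product of the semigroups over the intervals of constancy. Let $z,w$ be two such step paths and $v\in D$. The function $\tau\mapsto U_z^{s,\tau}U_w^{\tau,t}v$ is continuous in $B$ and joins $U_w^{s,t}v$ to $U_z^{s,t}v$. As $U_w^{\tau,t}v\in D$, away from the finitely many jump times it has the derivative
\[
U_z^{s,\tau}\,[A(z(\tau))-A(w(\tau))]\,U_w^{\tau,t}v.
\]
So (A2) and the mean value inequality give \eqref{key} for step paths.

For a general path $z$, the product in \eqref{chron} is $U^{s,t}_{z_\De}$, where $z_\De=z(t_j)$ on $[t_j,t_{j+1})$. As $|\De|\to0$, we have $z_\De\to z$ outside the countable set of jumps of $z$. Thus
\[
\int_s^t\|A(z_\De(\tau))-A(z(\tau))\|_{D\to B}\,d\tau\to0.
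\]
By \eqref{key} the products converge in $\LC(D,B)$. They are uniformly bounded in $B$, so they converge strongly on $B$. For a step path the limit is the product we started from, as one sees by including the jump times in $\De$. The norm bound and \eqref{key} pass to the limit. So does the chain rule, if we use partitions containing the intermediate point.

(ii) Let $\eta(r)$ be the supremum of the left side of \eqref{modulus} over $t\le K$ and over the paths with $|z-w|\le r$ on $[0,t]$. Then $\eta\le2C\|f\|$. If $f\in C_\infty(\R,D)$, then by (i)
\[
\eta(r)\le CK\omega(r)\sup_x\|f(x)\|_D+C\sup_{|x-y|\le r}\|f(x)-f(y)\|_B\to0\quad(r\to0).
\]
Such $f$ are dense in $C_\infty(\R,B)$: use piecewise linear functions with values in $D$. Changing $f$ by $\delta$ in norm changes $\eta$ by at most $2C\delta$, so $\eta(0+)=0$ for every $f$.
\end{proof}

For constant paths, \eqref{key} and the density of $D$ show that $e^{tA(y)}v$ is jointly continuous in $(t,y,v)\in[0,\infty)\times\R\times B$. Taking uniform partitions in \eqref{chron}, we see that for measurable $h$ the vector $U_{Z_x}^{0,t}h(Z_x(t))$ is a pointwise limit of jointly measurable functions of $t$, $x$ and the sample point. This justifies the integrals and the uses of Fubini's theorem below.

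\section{Time-nonhomogeneous case: the semigroup}
\label{secsemi}

Define
\begin{equation}
\label{Phi}
\Phi_tf(x)=\E F_t(Z_x)=\E\Big[T\exp\Big\{\int_0^tA(Z_x(\tau))\,d\tau\Big\}f(Z_x(t))\Big],
\end{equation}
and define $\Phi_t^\ep$ in the same way from $Z_x^\ep$. Let $C_{kill(a)}([a,\infty),B)$ consist of the functions in $C_\infty(\R,B)$ that vanish on $(-\infty,a]$. For $b>a$, let $C_{kill(a)}([a,b],B)$ consist of their restrictions to $(-\infty,b]$.

\begin{theorem}
\label{thsemi}
(i) The operators $\Phi_t$ form a strongly continuous semigroup in $C_\infty(\R,B)$, and $\|\Phi_t\|\le Me^{m_Bt}$.

(ii) For each $f\in C_\infty(\R,B)$, $\Phi_t^\ep f\to\Phi_tf$ as $\ep\to0$, uniformly for bounded $t$.

(iii) The domain of the generator $\Lambda$ of $\Phi_t$ contains every $f\in C_\infty(\R,D)$ that is Lipschitz as a $B$-valued function, in particular $C^1_\infty(\R,B)\cap C_\infty(\R,D)$. For these functions, $\Lambda f=L'_\nu f+A(\cdot)f$.

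(iv) The same assertions hold in $C_{kill(a)}([a,\infty),B)$ and in $C_{kill(a)}([a,b],B)$.
\end{theorem}

\begin{proof}
(i), (ii) Apply \eqref{modulus} with $z=Z_x$, taking for $w$ the paths $Z_y$, $Z_x^\ep$ and the constant $x$. For $t\le K$ this gives
\begin{align}
\|\Phi_tf(x)-\Phi_tf(y)\|&\le\eta(|x-y|),\label{c1}\\
\|\Phi_tf(x)-\Phi^\ep_tf(x)\|&\le\E\,\eta(S_K-S_K^\ep),\label{c2}\\
\|\Phi_tf(x)-e^{tA(x)}f(x)\|&\le\E\,\eta(S_t).\label{c3}
\end{align}
We also have
\begin{equation}
\label{dom}
\|\Phi_tf(x)\|\le Me^{m_Bt}\,\E\|f(x-S_t)\|.
\end{equation}
By \eqref{c1} and \eqref{dom}, $\Phi_t$ acts in $C_\infty(\R,B)$ with the stated bound. Statement (ii) follows from \eqref{c2} and \eqref{couple} by dominated convergence.

The process $S'=S_{t+\cdot}-S_t$ is a copy of $S$ independent of $(S_\tau)_{\tau\le t}$, and the chain rule gives $F_{t+s}(Z_x)=U_{Z_x}^{0,t}F_s(Z_x(t)-S')$. Integrating first over $S'$, we get
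\[
\Phi_{t+s}f(x)=\E\big[U_{Z_x}^{0,t}(\Phi_sf)(Z_x(t))\big]=\Phi_t\Phi_sf(x).
\]
By \eqref{c3}, strong continuity reduces to the relation
\begin{equation}
\label{frozen}
\sup_x\|e^{tA(x)}f(x)-f(x)\|\to0\quad(t\to0),\qquad f\in C_\infty(\R,B).
\end{equation}
For $f\in C_\infty(\R,D)$ the difference equals $\int_0^te^{sA(x)}A(x)f(x)\,ds=O(t)$, and the general case follows by density.

(iii) Write
\begin{align*}
\Phi_tf(x)-f(x)={}&\E\big[(U_{Z_x}^{0,t}-e^{tA(x)})f(Z_x(t))\big]\\
&+e^{tA(x)}\big[\E f(Z_x(t))-f(x)\big]+\int_0^te^{sA(x)}A(x)f(x)\,ds.
\end{align*}
By \eqref{key}, the first term has norm at most $Ct\,\E\,\omega(S_t)\sup_y\|f(y)\|_D=o(t)$. By Proposition \ref{propS} and \eqref{frozen} applied to $L'_\nu f$, the second is $tL'_\nu f(x)+o(t)$. By \eqref{frozen} applied to $A(\cdot)f$, the third is $tA(x)f(x)+o(t)$. All three estimates are uniform in $x$.

(iv) The value $\Phi_tf(x)$ depends only on the restriction of $f$ to $(-\infty,x]$, and likewise for $\Phi_t^\ep$. So the first space is invariant, and the operators are well defined on the second. A function in the second space extends to the first by the formula $f(x)=f(b)\max(b+1-x,0)$ for $x>b$. This extension preserves the norm and the regularity required in (iii), so (i)--(iii) carry over.
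\end{proof}

If $\nu$ is finite, then writing out the law of the jumps in \eqref{Phi} gives
\[
\Phi_tf(x)=e^{-t\|\nu\|}\sum_{n\ge0}\int e^{s_1A(x_0)}e^{(s_2-s_1)A(x_1)}\cdots e^{(t-s_n)A(x_n)}f(x_n)\prod_{j=1}^n ds_j\,\nu(dy_j),
\]
where $0<s_1<\dots<s_n<t$, $x_j=x-y_1-\dots-y_j$, and the term $n=0$ is $e^{tA(x)}f(x)$. This is the series of \cite[Theorem 7.2]{Ko17}. For general $\nu$, the semigroup of \cite{Ko17} is defined as the limit of these series for $\nu_\ep$. By (ii), it coincides with ours.

\begin{corollary}
\label{corD}
Let $\tilde D\subset D$ be a third Banach space such that (A1) and (A2) also hold, for the same operators, with $(D,\tilde D)$ in place of $(B,D)$. Then Theorem \ref{thsemi} holds for the same $\Phi_t$ with $(D,\tilde D)$ in place of $(B,D)$.
\end{corollary}

Indeed, the products in \eqref{chron} are the same for both pairs. The corollary applies under the hypotheses of \cite[Theorem 8.1]{Ko17} if, in the bound $\|e^{tA(x)}\|_{\tilde D\to\tilde D}\le\tilde M_De^{t\tilde m_D}$ assumed there, one has $\tilde M_D=1$. Example (iii) in Section \ref{secex} shows that a condition of this kind cannot be omitted.

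\section{Time-nonhomogeneous case: the boundary problem}
\label{secbound}

Consider first the problem with zero boundary value,
\begin{equation}
\label{zero}
(\la-A(x)+D^{(\nu)}_{a+*})u(x)=h(x),\qquad u(a)=0.
\end{equation}
As in \cite{Ko17}, a \emph{classical solution} in either of the spaces $C_{kill(a)}$ is an element $u$ of the domain of $\Lambda$ with $(\la-\Lambda)u=h$. For a bounded measurable $h$ on $[a,b]$, a \emph{generalized solution} is an almost everywhere limit of classical solutions whose right-hand sides $h_n\in C_{kill(a)}([a,b],B)$ are uniformly bounded and tend to $h$ almost everywhere (see Remark \ref{remgen}). Put
\[
R_\la h(x)=\E\int_0^{\si_a}e^{-\la s}\,T\exp\Big\{\int_0^sA(Z_x(\tau))\,d\tau\Big\}h(Z_x(s))\,ds,
\]
and define $R_\la^\ep$ in the same way from $Z_x^\ep$.

\begin{theorem}
\label{thres}
(i) Let either $X=C_{kill(a)}([a,\infty),B)$ and $\la>m_B$, or $X=C_{kill(a)}([a,b],B)$ and $\la>m_B-\|\nu\|$. Then $R_\la=(\la-\Lambda)^{-1}$ in $X$. Thus $R_\la h$ is the unique classical solution of \eqref{zero} for each $h\in X$. Moreover, $R_\la^\ep h\to R_\la h$ in $X$ as $\ep\to0$.

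(ii) Let $\la>m_B-\|\nu\|$ and let $h:[a,b]\to B$ be bounded and measurable. Then $R_\la h$ is a generalized solution of \eqref{zero}, unique up to null sets.

(iii) In (ii), the approximating solutions converge uniformly if the potential measure $\int_0^\infty\P(S_s\in dy)\,ds$ is absolutely continuous, as it is for the usual Caputo derivative. The same is true, for suitable $h_n$, if $\nu$ is infinite and $h$ is continuous. In both cases $R_\la h\in C_{kill(a)}([a,b],B)$.
\end{theorem}

\begin{proof}
(i) The paths are monotone and right-continuous, so $s<\si_a$ exactly when $Z_x(s)>a$. Since $h$ vanishes on $(-\infty,a]$, the expression $R_\la h$ is the Laplace transform $\int_0^\infty e^{-\la s}\Phi_sh\,ds$. The Laplace transform of a semigroup is its resolvent whenever $e^{-\la s}\|\Phi_s\|$ decays exponentially. In the first case this decay follows from Theorem \ref{thsemi}. In the second, choose $k$ and $\ep_0$ with $\la>m_B-\phi_{\ep_0}(k)$. By \eqref{dom} and \eqref{tail},
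\begin{equation}
\label{decay}
\|\Phi_s\|_{X\to X}\le Me^{m_Bs}\,\P(S_s\le b-a)\le Me^{k(b-a)}e^{(m_B-\phi_{\ep_0}(k))s}.
\end{equation}
In both cases the same exponential bound holds for $\Phi_s^\ep$ with all small $\ep$. Hence $R^\ep_\la h\to R_\la h$ by Theorem \ref{thsemi}(ii) and dominated convergence.

(ii) Admissible $h_n$ exist: mollify $h$ and cut it off near $a$. For any admissible sequence, set $d_n=\|h_n-h\|_B$ on $(a,b]$ and $d_n=0$ elsewhere. Then, for $x\in[a,b]$,
\begin{equation}
\label{conv}
\|R_\la h_n(x)-R_\la h(x)\|\le\int_{[0,b-a]}d_n(x-y)\,V(dy),
\end{equation}
where $V(dy)=M\int_0^\infty e^{(m_B-\la)s}\,\P(S_s\in dy)\,ds$ is a finite measure on $[0,b-a]$ by \eqref{decay}. Let $N$ be the null set on which $d_n\not\to0$. The right side of \eqref{conv} tends to zero whenever $V(x-N)=0$. This holds for almost all $x$, because $\int V(x-N)\,dx=0$ by Fubini's theorem.

(iii) If $V$ has a density $q$, the right side of \eqref{conv} is at most $c\|d_n\|_{L^1}+\sup d_n\int_{\{q>c\}}q\,dy$ for every $c>0$. Let $n\to\infty$ and then $c\to\infty$. If $\nu$ is infinite, the law of $S_s$ has no atoms for $s>0$ \cite[Theorem 27.4]{Sato}, and so neither has $V$. For continuous $h$ take $h_n(x)=\min(1,n(x-a))h(x)$. The right side of \eqref{conv} is then at most $\sup\|h\|\,\sup_yV([y,y+1/n])$, which tends to zero.
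\end{proof}

The operator $D^{(\nu)}_{a+*}$ annihilates constants. Accordingly, a solution of \eqref{problem} is defined in \cite{Ko17} as $\mu=Y+u$, where $u$ solves \eqref{zero} with $\la=0$ and $h=A(\cdot)Y+g$. Since $Y+R_0h$ is the right side of \eqref{FK}, we have proved the main result.

\begin{corollary}
\label{cormain}
Assume (A1), (A2) and $m_B<\|\nu\|$. The last condition is satisfied if all $e^{tA(x)}$ are contractions in $B$ (take $m_B=0$), and also whenever $\nu$ is infinite. Then for any $Y\in D$ and any bounded measurable $g:[a,\infty)\to B$, formula \eqref{FK} gives the unique generalized solution of \eqref{problem} on every interval $[a,b]$. If $g$ is continuous and $A(a)Y+g(a)=0$, it gives the unique classical solution.
\end{corollary}

In particular, suppose $\mu\in C([a,b],D)$ is Lipschitz in $B$ and satisfies \eqref{problem} pointwise. Then $\mu-Y$ is in the domain of $\Lambda$ by Theorem \ref{thsemi}, so $\mu$ is given by \eqref{FK}.

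\begin{remark}
\label{remgen}
The definition of generalized solutions in \cite{Ko17} does not mention a bound on $h_n$, and it asks for convergence at every point to a continuous function. Both adjustments made above are needed even for $A=0$. Without the bound uniqueness fails: tall, thin and rapidly repeating spikes of mean one can tend to zero almost everywhere while their fractional integrals tend to that of the constant $1$. And for $\nu=\delta_1$ one has $R_0h=h$ on $(a,a+1]$, so continuity requires assumptions such as those of Theorem \ref{thres}(iii).
\end{remark}

\begin{remark}
Theorems 8.2, 8.3 and Corollary 3 of \cite{Ko17} refer for their hypotheses to a theorem on finite $\nu$, although the context shows that Theorem 8.1 is meant. For finite $\nu$ our proof also works when only the bounds $M_Be^{m_Bt}$ and $M_De^{m_Dt}$ for the single semigroups are assumed. The factor $M^2$ in $C$ is then replaced by $(M_BM_D)^{n+1}$, where $n$ is the number of jumps up to time $K$. This factor is integrable, since $n$ has a Poisson law. Theorem \ref{thsemi} follows with the bound $M_B\exp\{t(m_B+\|\nu\|(M_B-1))\}$, and if $M_B=1$ the present section applies unchanged.
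\end{remark}

\section{Basic examples}
\label{secex}

(i) \emph{Time-homogeneous equations.} Let $A$ generate any strongly continuous semigroup, with $\|e^{tA}\|\le Me^{mt}$, and let $D$ be its domain with the graph norm. Then (A1) and (A2) hold, and for $m<\|\nu\|$ formula \eqref{FK} becomes
\[
\mu(x)=\E\,e^{\si_aA}Y+\E\int_0^{\si_a}e^{sA}g(Z_x(s))\,ds.
\]
As $\P(\si_a\le t)=\P(S_t\ge x-a)$, the operator $\E\,e^{\si_aA}$ is the generalized Mittag-Leffler function $E_{(\nu),x-a}(A)$ of \cite{Ko17}. Thus for infinite $\nu$, growing semigroups are allowed without comparing $\nu$ to a stable L\'evy measure.

\medskip
(ii) \emph{Schr\"odinger equations.} Let $A(x)=i(\nabla^2-W_x)$, $B=L^2(\R^d)$ and $D=H^2(\R^d)$. Suppose the real potentials $W_x$ are bounded in $C_b^2(\R^d)$ and uniformly continuous in $x$ in the supremum norm. In both spaces $A(x)$ is a bounded perturbation of the generator of a unitary group, so (A1) and (A2) hold with $M=1$. Self-adjointness gives $m_B=0$. Hence \eqref{FK} applies without differentiability in the time variable $x$.

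\medskip
(iii) \emph{Loss of $D$-regularity.} We construct a family that satisfies all hypotheses of \cite[Theorem 8.1]{Ko17}, with $M_B=M_D=1$ and $\tilde M_D=8$, and a function $f\in C_\infty(\R,D)$ such that $\Phi_1f(0)\notin D$. The measure $\nu$ is that of the Caputo derivative of order $1/2$, so that $|\E e^{ipS_t}|=\exp\{-t\sqrt{|p|/2}\}$.

Let $B$, $D$, $\tilde D$ be the spaces of sequences $(v_n)_{n\ge0}$ with $\gamma^nv_n\to0$, normed by $\sup_n\gamma^n|v_n|$, for $\gamma=1/8,\,1,\,8$ respectively. Take a smooth $1$-periodic function $\rho\ge0$, not identically zero, supported in $[1/3,1/2]+\Z$. Put
\[
r_n(x)=n^3\rho(2^nx),\qquad (A(x)v)_n=r_n(x)(v_{n-1}-v_n),
\]
where $v_{-1}$ is irrelevant because $r_0=0$. Since $n^34^n8^{-n}$ is bounded, $A$ has bounded derivatives up to order two, both in $\LC(D,B)$ and in $\LC(\tilde D,D)$. Since $\rho(y)\rho(2y)=0$, we have $r_{n-1}r_n=0$, and therefore
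\begin{equation}
\label{explicit}
(e^{tA(x)}v)_n=e^{-tr_n(x)}v_n+(1-e^{-tr_n(x)})v_{n-1}.
\end{equation}
These operators are contractions in $B$ and $D$ and have norm at most $8$ in $\tilde D$. Finitely supported sequences are dense in all three spaces, form an invariant subspace, and have finite-dimensional orbits. Hence the semigroups are strongly continuous, $D$ is a core in $B$, and $\tilde D$ is a core in $D$.

By \eqref{explicit}, each $e^{tA(x)}$ preserves the set of non-increasing sequences $w$ with values in $[0,1]$, and lowers no coordinate of such a sequence. Moreover, $c-(e^{tA(x)}w)_k\le e^{-tr_k(x)}(c-w_k)$ whenever $c\le w_{k-1}$. Iterating this inequality and passing to the limit in \eqref{chron}, we obtain
\[
\big(U_{Z_0}^{1/(k+1),\,1/k}w\big)_k\ge w_{k-1}-e^{-\theta_k},\qquad
\theta_k=\int_{1/(k+1)}^{1/k}r_k(Z_0(s))\,ds.
\]
Let $v_n=1$ for $n\le l$ and $v_n=0$ for $n>l$. In $U_{Z_0}^{0,1}$ the intervals $[1/(k+1),1/k]$ act in the order of increasing $k$. Consequently
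\begin{equation}
\label{lower}
(U_{Z_0}^{0,1}v)_n\ge1-\sum_{k>l}e^{-\theta_k}\qquad\text{for all }n.
\end{equation}

For an interval $J\subset[0,1]$ and $p\ne0$,
\[
\E\Big|\int_Je^{ipS_s}ds\Big|^2\le\int_J\int_Je^{-|s-s'|\sqrt{|p|/2}}\,ds\,ds'\le3|p|^{-1/2}.
\]
Expand $\rho$ in its absolutely convergent Fourier series, whose constant term $\bar\rho$ is positive. The last estimate then gives $\E|\theta_k-\bar\rho k^2/(k+1)|\le c_1k^32^{-k/4}$ for some constant $c_1$. As $e^{-\theta}$ is $1$-Lipschitz on $[0,\infty)$,
\[
\E e^{-\theta_k}\le e^{-\bar\rho k/2}+c_1k^32^{-k/4}.
\]
So we can choose $l$ with $\sum_{k>l}\E e^{-\theta_k}\le1/4$. Choose also a smooth compactly supported $\chi:\R\to[0,1]$ with $\E\chi(Z_0(1))\ge3/4$, and set $f(x)=\chi(x)v$. By \eqref{lower}, every coordinate of $\Phi_1f(0)$ is at least $1/2$. Thus $\Phi_1f(0)\notin D$, and $\Phi_1^\ep f(0)$ has no limit in $D$.

\begin{thebibliography}{99}

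\bibitem{BBB} C. Bender, M. Bormann and Ya. A. Butko. Subordination principle and Feynman-Kac formulae for generalized time-fractional evolution equations. arXiv:2202.01655 (2022).

\bibitem{Chen} Z.-Q. Chen. Time fractional equations and probabilistic representation. Chaos, Solitons and Fractals 102 (2017), 168--174.

\bibitem{Grady} M. D. Grady. Sufficient conditions for an operator-valued Feynman-Kac formula. Trans. Amer. Math. Soc. 223 (1976), 181--203.

\bibitem{GH} R. Griego and R. Hersh. Theory of random evolutions with applications to partial differential equations. Trans. Amer. Math. Soc. 156 (1971), 405--418.

\bibitem{Hagood} J. W. Hagood. The operator-valued Feynman-Kac formula with noncommutative operators. J. Funct. Anal. 38 (1980), 99--117.

\bibitem{Kato} T. Kato. Linear evolution equations of ``hyperbolic'' type. J. Fac. Sci. Univ. Tokyo Sect. I 17 (1970), 241--258.

\bibitem{Ko11} V. N. Kolokoltsov. Markov Processes, Semigroups and Generators. De Gruyter, 2011.

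\bibitem{Ko15} V. N. Kolokoltsov. On fully mixed and multidimensional extensions of the Caputo and Riemann-Liouville derivatives, related Markov processes and fractional differential equations. Fract. Calc. Appl. Anal. 18 (2015), 1039--1073.

\bibitem{Ko17} V. N. Kolokoltsov. Chronological operator-valued Feynman-Kac formulae for generalized fractional evolutions. arXiv:1705.08157 (2017).

\bibitem{Ko19} V. N. Kolokoltsov. The probabilistic point of view on the generalized fractional partial differential equations. Fract. Calc. Appl. Anal. 22 (2019), 543--600.

\bibitem{Pazy} A. Pazy. Semigroups of Linear Operators and Applications to Partial Differential Equations. Springer, 1983.

\bibitem{Pinsky} M. A. Pinsky. Multiplicative operator functionals of a Markov process. Bull. Amer. Math. Soc. 77 (1971), 377--380.

\bibitem{Sato} K. Sato. L\'evy Processes and Infinitely Divisible Distributions. Cambridge University Press, 1999.

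\end{thebibliography}
\end{document}
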